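\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}
\title{Optimal Dual Prediction-Correction Methods of Any Order for
Linearly Constrained Time-Varying Convex Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A time-varying strongly convex program with linear constraints can be tracked by sampling it with period $h$ and spending a few dual iterations on each sample. Simonetto's dual prediction-correction method has an asymptotic error of $O(h^2)$ when its prediction subproblem is solved exactly. Later extrapolation methods reach $O(h^p)$, provided that the work per sample grows with the order $p$ and the condition number $\kappa$. In this paper, we determine the smallest error that a deterministic method can guarantee with $C$ Lagrangian minimizations per sample. Our upper and lower bounds hold for all $p$, $\kappa$, $C$, and $h$, and they differ only in the values of two universal constants. In particular, if $M_p$ bounds the $p$-th derivative of the optimal multiplier, one minimization on each new sample yields the error $M_p\,O(p\kappa h)^p$, with no restriction on $h$. If $p\ge2$, the curvature varies smoothly, and $h$ is small, an accelerated method yields $M_p\,O(p\sqrt\kappa\,h)^p$ at the same cost. Each of these bounds is optimal in its setting.
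\end{abstract}

\section{Introduction}

In many control and signal processing tasks, the optimization problem drifts while it is being solved. We study programs of the form
\begin{equation}\label{eq:prob}
x^*(t):=\argmin_{x\in\R^n} f(x;t)\quad\text{subject to } Ax=b,\qquad t\ge0,
\end{equation}
where $f(\cdot;t)$ is smooth and strongly convex and $A\in\R^{d\times n}$ may be rank deficient. The cost is revealed at the times $t_k=kh$, and only a few iterations fit between two samples. We ask how closely the solution and its multiplier $\lambda^*(t)$ can be followed in the long run.

Simonetto~\cite{Simonetto} introduced prediction-correction in the dual space for~\eqref{eq:prob}. His method runs $P$ dual ascent steps on a Taylor model of the next problem and then $C$ steps on the new sample. Let $\varrho$ be the contraction factor of one step. His main result~\cite[Theorem~4]{Simonetto} states that, if $\varrho^C(2\varrho^P+1)<1$ and $h$ is small enough, the asymptotic error is
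\begin{equation}\label{eq:old}
O(\varrho^{C+P}h)+O(\varrho^Ch^2).
\end{equation}
For fixed $P$ and $C$, this bound is of first order in $h$.

Higher orders have since been obtained by extrapolation. Bastianello, Carli, and Simonetto~\cite{BCS} extrapolate costs whose Hessian does not depend on time, in the primal and in the dual space. Kamijima, Marumo, and Takeda~\cite{KMT} extrapolate past iterates of an unconstrained problem. If the $p$-th derivative of the trajectory is bounded by $M_p$ and the correction contracts by a factor $\gamma$, their predicted point has asymptotic error at most
\begin{equation}\label{eq:sharp}
\frac{M_ph^p}{1-(2^p-1)\gamma},\qquad\text{provided that }\gamma<\frac1{2^p-1}.
\end{equation}
They meet this condition with $\Theta(\sqrt\kappa\,(p+\log\kappa))$ accelerated steps per sample, where $\kappa$ is the condition number.

A second line of work takes one gradient step per sample and builds a model of the drift into the algorithm~\cite{BCZ,Casti}. It provides optimal convergence rates for quadratic costs~\cite{VB25,WPS}, a globally convergent method for a nonquadratic cost that translates at constant velocity~\cite{WPUS}, and a numerical synthesis procedure~\cite{VB26}. Mean-square bounds for smoothly drifting minimizers, with one stochastic gradient per step and costs of changing shape, are reported in~\cite[Table~61]{LongTails}. It is thus known that a single step can take advantage of a smooth drift. To our knowledge, however, the best attainable tracking error has been identified only for $p=1$ and $C=1$. In that case Madden, Becker, and Dall'Anese~\cite{Madden} show that it is of order $\sqrt\kappa M_1h$ when old samples may be reused. Their lower bound concerns linear-span methods in infinite dimension.

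We make three contributions.

First, we give a predictor of any order $p$ that is stable for \emph{every} contraction factor $\gamma<1$ and every $h$ (Theorem~\ref{th:basic}). It needs no Hessians, time derivatives, or prediction iterations. This removes the first-order term of~\eqref{eq:old}, both conditions of~\cite[Theorem~4]{Simonetto}, and the condition in~\eqref{eq:sharp}.

Second, we accelerate the method. With one Lagrangian minimization on each new sample, and for $p\ge2$, the error falls from $M_p\,O(p\kappa h)^p$ to $M_p\,O(p\sqrt\kappa\,h)^p$ when the curvature changes little between samples (Theorem~\ref{th:acc}). Under the hypotheses of~\cite{Simonetto}, this is the case for all small $h$. Convergence is global, and the costs need not be quadratic.

Third, we prove matching lower bounds for all deterministic methods, in finite dimension (Theorem~\ref{th:opt}). For $\kappa\ge4$ and $C\le\sqrt\kappa$, the optimal error is
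\begin{equation}\label{eq:summary}
M_p\,\Theta\Big(\frac{p\,\kappa\,h}{C^2}\Big)^p
\qquad\text{or}\qquad
M_p\,\Theta\Big(\frac{p\sqrt\kappa\,h}{C}\Big)^p,
\end{equation}
according to whether only the current sample or also past samples may be queried. The constants in $\Theta$ are universal.

{\bf Organization.} Sections~\ref{sec:as} and~\ref{sec:static} collect the standing assumptions and the time-invariant background. Section~\ref{sec:pc} describes the algorithms, and Section~\ref{sec:conv} states the three theorems. Sections~\ref{sec:distr} and~\ref{sec:num} treat networks and the examples of~\cite{Simonetto}, and Section~\ref{sec:conc} concludes. The longer proofs are in the appendices.

{\bf Notation.} The symbol $\|\cdot\|$ stands for the Euclidean norm and the norms it induces. We write $\im(A)$ for the column space of $A$, $P_{\cK}$ for the orthogonal projector onto a subspace $\cK$, and $\preceq$ for the semidefinite order. Adjoints are denoted by $\T$. We abbreviate $\lambda^*_k:=\lambda^*(t_k)$.

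\section{Assumptions for $f$ and $Ax=b$}\label{sec:as}

\begin{assumption}\label{as:1}
For every $t$, the function $f(\cdot;t)$ is $m$-strongly convex and has an $L$-Lipschitz gradient, where $0<m<L$. Moreover, $A\neq0$ and $b\in\im(A)$.
\end{assumption}

Let $\sigma_{\max}$ and $\sigma_{\min}$ be the largest and the smallest positive singular values of $A$. We set
\[
\mu:=\frac{\sigma_{\min}^2}{L},\qquad \ell:=\frac{\sigma_{\max}^2}{m},\qquad
\kappa:=\frac\ell\mu>1,\qquad \zeta:=\operatorname{artanh}\frac1{\sqrt\kappa}.
\]
Thus $\kappa=\kappa_f\kappa_A^2$, with $\kappa_f=L/m$ and $\kappa_A=\sigma_{\max}/\sigma_{\min}$. Also, $\cosh2\zeta=(\kappa+1)/(\kappa-1)$.

\section{Time-invariant dual ascent}\label{sec:static}

Our unit of work is a \emph{call}, by which we mean one evaluation of
\[
x(\lambda;t):=\argmin_x\{f(x;t)+\lambda^\T Ax\}.
\]
Let $g(\lambda;t):=-\min_x\{f(x;t)+\lambda^\T(Ax-b)\}$ be the negated dual function. The following facts are standard; see~\cite[Appendices~A and~B]{Simonetto}.

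\begin{proposition}\label{pr:dual}
Under Assumption~\ref{as:1}, $\nabla g(\lambda;t)=b-Ax(\lambda;t)\in\im(A)$. The restriction of $g(\cdot;t)$ to $\im(A)$ is $\mu$-strongly convex and has an $\ell$-Lipschitz gradient. Its minimizer $\lambda^*(t)$ is the only optimal multiplier in $\im(A)$, and
\begin{equation}\label{eq:primal}
\|x(\lambda;t)-x^*(t)\|\le\frac{\sigma_{\max}}m\,\|\lambda-\lambda^*(t)\|.
\end{equation}
\end{proposition}

A \emph{correction with factor} $\gamma\in(0,1)$ is a procedure that maps any $\hat\lambda\in\im(A)$ to some $\lambda\in\im(A)$ such that
\begin{equation}\label{eq:contr}
\|\lambda-\lambda^*(t)\|\le\gamma\,\|\hat\lambda-\lambda^*(t)\|.
\end{equation}
For example, $C$ dual ascent steps $\lambda\leftarrow\lambda+\frac2{\mu+\ell}(Ax(\lambda;t)-b)$ have factor $\varrho^C$, where $\varrho=(\kappa-1)/(\kappa+1)$. For ill-conditioned problems we use the Information-Theoretic Exact Method (ITEM) of Taylor and Drori~\cite{ITEM}, a gradient method with fixed scalar coefficients.

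\begin{proposition}\label{pr:item}
Under Assumption~\ref{as:1}, $C$ steps of ITEM on $g(\cdot;t)$ use $C$ calls and form a correction with factor $1/\cosh(C\zeta)$.
\end{proposition}
\begin{proof} See Appendix~\ref{ap:item}. \end{proof}

\section{Prediction-correction methodology}\label{sec:pc}

Fix an order $p\ge1$, and let $\cP$ be the space of polynomials of degree less than $p$ with coefficients in $\im(A)$. The state at time $t_k$ is a polynomial $\pi_k\in\cP$, whose value $\pi_k(j)$ estimates the multiplier $j$ samples ago. For a forgetting factor $\theta\in(0,1)$, put
\[
\epsilon:=1-\theta,\qquad \tau:=\sqrt\theta,\qquad
\|\pi\|_\theta^2:=\sum_{j\ge0}\theta^j\|\pi(j)\|^2 .
\]
The discrete Laguerre polynomials
\begin{equation}\label{eq:lag}
\varphi_i(j):=\sqrt\epsilon\,\tau^{-i}\sum_{l=0}^i(-1)^l\binom il\binom jl\theta^{i-l}\epsilon^l,
\qquad i=0,\dots,p-1,
\end{equation}
are orthonormal for these weights (Proposition~\ref{pr:lag} below). This norm and this basis are those of the classical fading-memory polynomial filter~\cite{Morrison}. A regression-based predictor is also used, for stochastic problems, in~\cite{KMT2}.

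\subsection{Prediction step}
The prediction advances the polynomial by one sample and makes no call:
\begin{equation}\label{eq:pred}
\hat\pi_{k+1}(j):=\pi_k(j-1),\qquad \hat\lambda_{k+1}:=\hat\pi_{k+1}(0).
\end{equation}

\subsection{Correction step}
When $f(\cdot;t_{k+1})$ arrives, a correction with factor $\gamma$ turns $\hat\lambda_{k+1}$ into $\lambda_{k+1}$. We then make the smallest change to the polynomial, measured in $\|\cdot\|_\theta$, that gives it the value $\lambda_{k+1}$ at $j=0$:
\begin{equation}\label{eq:upd}
\pi_{k+1}:=\hat\pi_{k+1}+w\cdot(\lambda_{k+1}-\hat\lambda_{k+1}),\qquad
w:=\frac1{1-\theta^p}\sum_{i<p}\varphi_i(0)\,\varphi_i .
\end{equation}
We choose $\theta^p=\gamma^2$. With this choice, the guaranteed progress of the correction cancels the term that the shift~\eqref{eq:pred} adds to the squared error.

For the implementation, write $\pi(j)=\sum_{l<p}(-1)^l\binom jl z_l$. Then~\eqref{eq:pred} and~\eqref{eq:upd} read
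\begin{equation}\label{eq:coord}
\hat z_l=z_l+\dots+z_{p-1},\qquad
z_l\leftarrow\hat z_l+\beta_l(\lambda_{k+1}-\hat z_0),\qquad
\beta_l=\frac{\epsilon^{l+1}}{1-\theta^p}\sum_{i=l}^{p-1}\binom il\theta^{i-l},
\end{equation}
which takes $O(p)$ vector operations. The limit $\theta\to0$ gives $\beta_l=1$, the extrapolation rule of~\cite{KMT}. For $p=2$ and one dual ascent step, $(\beta_0,\beta_1)=(1,1/\kappa)$, and we obtain a double-integrator recursion of the kind studied in~\cite{WPUS}.

\subsection{Complete algorithms}
Algorithm~\ref{alg:1} alternates the two steps. Algorithm~\ref{alg:2} also carries momentum from one sample to the next. It comes from Nesterov's estimate-sequence construction~\cite{Nesterov}, with the unknown point replaced by an unknown polynomial. It uses
\[
\nu:=1/\sqrt\kappa,\qquad B\pi:=\pi(0)-(1-\nu)\,\pi(1).
\]

\begin{algorithm}[ht]
\caption{Dual prediction-correction of order $p$}\label{alg:1}
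\begin{algorithmic}[1]
\REQUIRE $\pi_0\equiv\lambda_0\in\im(A)$; a correction with factor $\gamma$; $\theta=\gamma^{2/p}$
\FOR{$k=0,1,2,\dots$}
\STATE Predict $\hat\pi_{k+1}$ and $\hat\lambda_{k+1}$ by~\eqref{eq:pred}
\STATE At time $t_{k+1}$, correct $\hat\lambda_{k+1}$ to $\lambda_{k+1}$
\STATE Set $x_{k+1}=x(\hat\lambda_{k+1};t_{k+1})$, which is the first call of dual ascent or ITEM
\STATE Compute $\pi_{k+1}$ by~\eqref{eq:upd}
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Accelerated dual prediction-correction of order $p\ge2$, with one call per sample}\label{alg:2}
\begin{algorithmic}[1]
\REQUIRE $\pi_0\equiv\lambda_0\in\im(A)$; $\theta=1-\nu/(3p)$
\FOR{$k=0,1,2,\dots$}
\STATE Predict by~\eqref{eq:pred} and set $y=(1-\nu)\lambda_k+B\hat\pi_{k+1}$
\STATE At time $t_{k+1}$, compute $x_{k+1}=x(y;t_{k+1})$, $r=b-Ax_{k+1}$, and $\lambda_{k+1}=y-r/\ell$
\STATE Set $\pi_{k+1}=\hat\pi_{k+1}+\sum_{i<p}\varphi_i\cdot\big[\varphi_i(0)(y-\hat\lambda_{k+1})-(B\varphi_i)\,r/(\mu\nu)\big]$
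\ENDFOR
\end{algorithmic}
\end{algorithm}

\section{Convergence analysis}\label{sec:conv}

Both algorithms rely on the smoothness of the trajectory.

\begin{assumption}\label{as:2}
The map $\lambda^*(\cdot)$ is $p-1$ times differentiable, and its derivative of order $p-1$ is $M_p$-Lipschitz.
\end{assumption}

Algorithm~\ref{alg:2} also needs the shape of the dual function around its minimizer to change at a bounded rate.

\begin{assumption}\label{as:3}
Let $\tilde g(u;t):=g(\lambda^*(t)+u;t)-g(\lambda^*(t);t)$. There is a constant $\Lambda\ge0$ such that $\tilde g(u;t')\le e^{\Lambda(t'-t)}\tilde g(u;t)$ for all $u\in\im(A)$ and $t'\ge t$.
\end{assumption}

The derivative bounds used in~\cite{Simonetto} imply both assumptions, with $p=2$.

\begin{proposition}\label{pr:smooth}
Let Assumption~\ref{as:1} hold, and let $\nabla_xf$ be twice continuously differentiable in $(x,t)$. Suppose that $\|\nabla_{tx}f\|\le C_0$, $\|\nabla_{xxx}f\|\le C_1$, $\|\nabla_{xtx}f\|\le C_2$, and $\|\nabla_{ttx}f\|\le C_3$ everywhere. Then Assumption~\ref{as:2} for $p=2$ and Assumption~\ref{as:3} hold with
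\[
M_2=\frac{\sqrt{\kappa_f}}{\sigma_{\min}}\Big(\frac{C_1C_0^2}{m^2}+\frac{2C_2C_0}m+C_3\Big),\qquad
\Lambda=\frac{C_2}m+\frac{(1+\sqrt{\kappa_f})\,C_1C_0}{m^2}.
\]
\end{proposition}
\begin{proof} See Appendix~\ref{ap:smooth}. \end{proof}

\begin{theorem}[Convergence of Algorithm~\ref{alg:1}]\label{th:basic}
Let Assumptions~\ref{as:1} and~\ref{as:2} hold. For every $\gamma\in(0,1)$, $h>0$, and $\lambda_0\in\im(A)$, there is a constant $R_0$ such that, for all $k\ge1$,
\[
\|\hat\lambda_k-\lambda^*_k\|\le E_k:=R_0\,\gamma^{k/p}+\sqrt p\,M_p\Big(\frac h{1-\gamma^{1/p}}\Big)^p .
\]
Moreover, $\|\lambda_k-\lambda_k^*\|\le\gamma E_k$ and $\|x_k-x^*(t_k)\|\le\sigma_{\max}E_k/m$. In particular,
\begin{equation}\label{eq:basic}
\limsup_{k\to\infty}\|\lambda_k-\lambda^*_k\|\le\sqrt p\,M_p\Big(\frac{p\,h}{\log(1/\gamma)}\Big)^p .
\end{equation}
\end{theorem}
\begin{proof} See Appendix~\ref{ap:basic}. \end{proof}

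Since $\log(1/\varrho)\ge2/\kappa$, one dual ascent step per sample gives the error $\sqrt p\,M_p(p\kappa h/2)^p$. The transient then decays at the rate $\varrho^{1/p}$. This is the limit found in~\cite{VB25} for minimal-order methods on quadratic costs, and it is the rate of~\cite{WPUS} when $p=2$.

\begin{remark}
When $\gamma<1/(2^p-1)$, the constant in~\eqref{eq:sharp} can be smaller than ours. Above this threshold, the rule $\beta_l=1$ can diverge. On a static scalar dual function of curvature $\ell$, a dual ascent step multiplies the error by $-\varrho$. The characteristic equation is then $(1-1/z)^p=1+1/\varrho$, and it has a root $z<-1$ whenever $\varrho>1/(2^p-1)$.
\end{remark}

\begin{theorem}[Convergence of Algorithm~\ref{alg:2}]\label{th:acc}
Let Assumptions~\ref{as:1}--\ref{as:3} hold with $p\ge2$, and let $\Lambda h\le2/(3\sqrt\kappa)$. For every $\lambda_0\in\im(A)$, there is a constant $R_0$ such that, for all $k\ge1$,
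\[
\max\Big\{\|\lambda_k-\lambda^*_k\|,\ \frac m{\sigma_{\max}}\|x_k-x^*(t_k)\|\Big\}
\le R_0\Big(1-\frac1{6p\sqrt\kappa}\Big)^k+\sqrt{3p}\,M_p\,\big(6p\sqrt\kappa\,h\big)^p .
\]
\end{theorem}
\begin{proof} See Appendix~\ref{ap:acc}. \end{proof}

Taking $p=2$ gives the direct counterpart of~\eqref{eq:old}.

\begin{corollary}[Second order with one call]
Under the hypotheses of Proposition~\ref{pr:smooth}, one call per sample achieves an asymptotic dual error of at most $\sqrt2\,\kappa^2M_2h^2$ for every $h$, and of at most $353\,\kappa M_2h^2$ when $\Lambda h\le2/(3\sqrt\kappa)$.
\end{corollary}

The number of calls no longer limits the order, so $p$ may grow as $h$ decreases.

\begin{corollary}[Analytic trajectories]
Let Assumption~\ref{as:1} hold, and let Assumption~\ref{as:2} hold for all $p$ with $M_p=K\,p!\,\Omega^p$. Fix $\gamma\in(0,1)$, and suppose that $p:=\lfloor e^{-1}\sqrt{\log(1/\gamma)/(\Omega h)}\rfloor\ge1$. Then the asymptotic dual error of Algorithm~\ref{alg:1} is at most $Ke^{-2p}$, which is $O(e^{-c/\sqrt h})$ for some $c>0$.
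\end{corollary}
\begin{proof}
Since $\sqrt p\,p!\le p^p$, the bound~\eqref{eq:basic} is at most $K(p^2\Omega h/\log(1/\gamma))^p\le Ke^{-2p}$.
\end{proof}

We now turn to optimality. A \emph{method} is any deterministic procedure that knows $A,b,m,L,p,M_p,h$ and learns about $f$ only through calls. In period $k$ it makes at most $C$ calls $x(\lambda;t_{k'})$, at multipliers of its choice, and then outputs $\lambda_k$. Its memory and arithmetic are unrestricted. The \emph{current-sample model} requires $k'=k$, while the \emph{stored-sample model} allows any $k'\le k$. In each model, let
\[
\mathrm{Err}^*:=\inf_{\text{methods}}\ \sup_{\text{problems}}\ \limsup_{k\to\infty}\|\lambda_k-\lambda^*_k\|.
\]
The supremum is over problems of any finite size that satisfy Assumptions~\ref{as:1} and~\ref{as:2} with the given $\kappa$, $p$, and $M_p$.

\begin{theorem}[Optimal tracking error]\label{th:opt}
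Let $p,C\ge1$ be integers, and let $\kappa>1$ and $h,M_p>0$. Put $\eta:=\log\cosh(2C\zeta)$ in the current-sample model and $\eta:=2C\zeta$ in the stored-sample model. Then
\begin{equation}\label{eq:opt}
e^{-3\eta}M_p\Big[\frac h{50}\Big(1+\frac p\eta\Big)\Big]^p
\ \le\ \mathrm{Err}^*\ \le\
e^{-\eta/4}M_p\Big[70\,h\Big(1+\frac p\eta\Big)\Big]^p .
\end{equation}
The lower bounds hold already for quadratic costs. In the stored-sample model, the lower bound remains valid if Assumption~\ref{as:3} is imposed with any prescribed $\Lambda>0$.
\end{theorem}
\begin{proof} See Appendix~\ref{ap:opt}. \end{proof}

For $\kappa\ge4$ and $C\le\sqrt\kappa$, the quantity $\eta$ is of order $C^2/\kappa$ in the first model and $C/\sqrt\kappa$ in the second, which gives~\eqref{eq:summary}. For $C=1$ and $\kappa\ge4$, we have $\eta\le2.2/\kappa$ and $\eta\le2.2/\sqrt\kappa$, respectively, and $\eta\le\log3$ in both models. The lower bounds are then at least
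\[
\tfrac1{27}M_p\,(p\kappa h/110)^p\qquad\text{and}\qquad \tfrac1{27}M_p\,(p\sqrt\kappa\,h/110)^p .
\]
The first shows that Theorem~\ref{th:basic} is optimal, up to a universal factor in $h$, among methods that make one call on the current sample. It also shows that Theorem~\ref{th:acc} is false without a hypothesis such as Assumption~\ref{as:3}. The second shows that Theorem~\ref{th:acc} is optimal in the same sense for every $\Lambda>0$, even against methods that store all samples. Methods that use Hessians, such as the exact prediction of~\cite{Simonetto}, lie outside both models and may have smaller constants.

\section{Distributed optimization problems}\label{sec:distr}

Consider the network problem of~\cite{Simonetto}. Node $i$ of a connected graph holds a cost $f_i(x_i;t)$ with $x_i\in\R^n$, and the matrix $A$ imposes $x_i=x_j$ on every edge. The nodes operate synchronously and know $\mu$ and $\ell$.

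\begin{claim}
Algorithm~\ref{alg:1}, with $C$ steps of dual ascent or ITEM, needs $C$ exchanges between neighbors per sample. Algorithm~\ref{alg:2} needs one.
\end{claim}
\begin{proof}
Both endpoints of an edge keep that edge's block of every dual vector. A call then splits into one local minimization per node. After the minimizers are exchanged, both endpoints know their block of $Ax$. Every other operation is a linear combination of dual vectors with known scalar coefficients, so it can be carried out block by block.
\end{proof}

A node with $N_i$ neighbors therefore sends $CN_in$ scalars per sample, whatever the order $p$, compared with $(P+C)N_in$ in~\cite{Simonetto}.

\section{Numerical examples}\label{sec:num}

We evaluate the convergence conditions on two networks from~\cite{Simonetto}, for which $\kappa_f=1.25$ and $\kappa_A$ is $2.39$ or $4.28$. All three methods use dual ascent with stepsize $2/(\mu+\ell)$. The entries are the smallest admissible step counts, computed from the stated conditions and not from simulations.

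\begin{center}
\begin{tabular}{llcc}
\hline
Method & Error bound & $\kappa=7.14$ & $\kappa=22.9$\\
\hline
Simonetto~\cite{Simonetto}, $C=1$ & $O(h)$ & $P=7$ & $P=36$\\
Extrapolation~\cite{KMT}, $p=2$ & $O(h^2)$ & $C=4$ & $C=13$\\
Extrapolation~\cite{KMT}, $p=3$ & $O(h^3)$ & $C=7$ & $C=23$\\
Algorithm~\ref{alg:1}, any $p$ & $O(h^p)$ & $C=1$ & $C=1$\\
\hline
\end{tabular}
\end{center}

\section{Conclusions}\label{sec:conc}

One Lagrangian minimization per sample suffices for tracking of any order, and~\eqref{eq:opt} gives the optimal error for every number of calls up to two universal constants. We have not treated randomized methods. We also leave open whether, under Assumption~\ref{as:3}, the stored-sample error can be reached without storage when $p=1$ or $1\ll C\ll\sqrt\kappa$.

\appendices

\section{Proof of Proposition~\ref{pr:item}}\label{ap:item}

Let $q=1/\kappa$, $\alpha_0=0$, and
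\[
\alpha_{c+1}=\frac{(1+q)\alpha_c+2\big(1+\sqrt{(1+\alpha_c)(1+q\alpha_c)}\big)}{(1-q)^2}
=\Big(\frac{\sqrt{1+\alpha_c}+\sqrt{1+q\alpha_c}}{1-q}\Big)^2 .
\]
Consider a $\mu$-strongly convex function with $\ell$-Lipschitz gradient and minimizer $z_\star$. By~\cite[Theorem~3]{ITEM}, after $C$ gradient evaluations ITEM satisfies $\|z_C-z_\star\|^2\le\|z_0-z_\star\|^2/(1+q\alpha_C)$. We apply this to $g(\cdot;t)$ on $\im(A)$. Write $q\alpha_c=\sinh^2s_c$ with $s_c\ge0$. Then
\[
\sinh s_{c+1}\ge\frac{\sinh s_c+\sqrt q\cosh s_c}{\sqrt{1-q}}=\sinh(s_c+\zeta).
\]
Hence $s_C\ge C\zeta$, and $1+q\alpha_C\ge\cosh^2(C\zeta)$. \qed

\section{Proof of Proposition~\ref{pr:smooth}}\label{ap:smooth}

Suppose that $mI\preceq Q\preceq LI$, $Qu+c+A^\T v=0$, and $Au=0$. The vectors $Q^{1/2}u$ and $Q^{-1/2}A^\T v$ are orthogonal, and their sum is $-Q^{-1/2}c$. Therefore
\begin{equation}\label{eq:kkt}
\|u\|\le\|c\|/m,\qquad \|A^\T v\|\le\sqrt{\kappa_f}\,\|c\|.
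\end{equation}
For $v\in\im(A)$ we also have $\sigma_{\min}\|v\|\le\|A^\T v\|$. Taking $c=0$ shows that the system $\nabla_xf+A^\T\lambda=0$, $Ax=b$ has an invertible Jacobian on $\R^n\times\im(A)$. Its solution is thus twice continuously differentiable in $t$.

Differentiating the system once, \eqref{eq:kkt} applies with $c=\nabla_{tx}f$. It gives $\|\dot x^*\|\le C_0/m$ and $\|A^\T\dot\lambda^*\|\le\sqrt{\kappa_f}\,C_0$. Differentiating again, it applies to $(\ddot x^*,\ddot\lambda^*)$ with
\[
c=\nabla_{xxx}f[\dot x^*,\dot x^*]+2\nabla_{xtx}f\,\dot x^*+\nabla_{ttx}f,
\]
and yields the stated $M_2$.

For $u\in\im(A)$, put $x_s(t):=x(\lambda^*(t)+su;t)$ and $Q_s(t):=\nabla_{xx}f(x_s(t);t)$. By Taylor's formula,
\[
\tilde g(u;t)=\int_0^1(1-s)\,u^\T AQ_s(t)^{-1}A^\T u\,ds .
\]
From $Q_s\dot x_s=-\nabla_{tx}f-A^\T\dot\lambda^*$ we get $\|\dot x_s\|\le(1+\sqrt{\kappa_f})C_0/m$, so $\|\dot Q_s\|\le m\Lambda$. Consequently $\frac d{dt}Q_s^{-1}=-Q_s^{-1}\dot Q_sQ_s^{-1}\preceq\Lambda Q_s^{-1}$. Hence $\partial_t\tilde g\le\Lambda\tilde g$, which gives Assumption~\ref{as:3}. \qed

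\section{Proof of Theorem~\ref{th:basic}}\label{ap:basic}

\subsection{Preliminaries and definitions}

In this subsection, $\theta\in(0,1)$ is arbitrary.

\begin{proposition}\label{pr:lag}
The polynomials~\eqref{eq:lag} are orthonormal for the weights $\theta^j$, and every $\pi\in\cP$ satisfies
\begin{equation}\label{eq:eval}
\|\pi(0)\|^2\le p\epsilon\,\|\pi\|_\theta^2,\qquad
\|\pi(0)-\pi(1)\|^2\le\frac{(p\epsilon)^3}{3\theta}\|\pi\|_\theta^2,\qquad
\theta^p\|\pi\|_\theta^2\le\sum_{j\ge1}\theta^j\|\pi(j)\|^2 .
\end{equation}
The polynomial $w$ in~\eqref{eq:upd} has $w(0)=1$, and for every $v\in\im(A)$,
\begin{equation}\label{eq:pyth}
\|\pi+wv\|_\theta^2=\|\pi\|_\theta^2+\frac{\|\pi(0)+v\|^2-\|\pi(0)\|^2}{1-\theta^p}.
\end{equation}
\end{proposition}
\begin{proof}
For $|s|<1$ we have $\sum_j\binom jls^j=s^l/(1-s)^{l+1}$, and hence
\[
\sum_{j\ge0}\varphi_i(j)s^j=\sqrt\epsilon\,\tau^{-i}\frac{(\theta-s)^i}{(1-s)^{i+1}} .
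\]
Differentiating $l$ times at $s=\theta$ shows that $\sum_j\theta^j\binom jl\varphi_i(j)$ vanishes for $l<i$ and equals $(-1)^i\tau^i\epsilon^{-i-1/2}$ for $l=i$. The latter is the reciprocal of the coefficient of $\binom ji$ in~\eqref{eq:lag}. This proves orthonormality.

By~\eqref{eq:lag}, $\varphi_i(0)=\sqrt\epsilon\,\tau^i$ and $\varphi_i(0)-\varphi_i(1)=i\epsilon^{3/2}\tau^{i-2}$. Thus
\[
\sum_{i<p}\varphi_i(0)^2=1-\theta^p\le p\epsilon,\qquad
\sum_{i<p}\big(\varphi_i(0)-\varphi_i(1)\big)^2\le\frac{(p\epsilon)^3}{3\theta}.
\]
Expand $\pi$ in the $\varphi_i$ and apply the Cauchy--Schwarz inequality. This gives the second bound in~\eqref{eq:eval}. It also gives $\|\pi(0)\|^2\le(1-\theta^p)\|\pi\|_\theta^2$, which implies the first and the third. The same expansion shows that $w(0)=1$ and that $\sum_j\theta^jw(j)\pi(j)=\pi(0)/(1-\theta^p)$. In particular $\|w\|_\theta^2=1/(1-\theta^p)$, and~\eqref{eq:pyth} follows by expanding the square.
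\end{proof}

Extend $\lambda^*$ to $t<0$ by its Taylor polynomial of degree $p-1$ at $0$. This preserves Assumption~\ref{as:2}. Let $\pi_k^*\in\cP$ be the interpolant with $\pi^*_k(j)=\lambda^*_{k-j}$ for $0\le j<p$, and define
\[
e_k:=\pi_k-\pi_k^*,\qquad \hat e_{k+1}:=\hat\pi_{k+1}-\pi^*_{k+1},\qquad a_k(j):=\hat e_{k+1}(j+1).
\]
By construction,
\begin{equation}\label{eq:tail}
\sum_{j\ge1}\theta^j\|\hat e_{k+1}(j)\|^2=\theta\,\|a_k\|_\theta^2 .
\end{equation}

\begin{proposition}\label{pr:drift}
Under Assumption~\ref{as:2}, for every $k$,
\[
\|a_k-e_k\|_\theta\le D:=\frac{M_ph^p}{\sqrt\epsilon}\Big(\frac\tau{1-\tau}\Big)^{p-1}.
\]
\end{proposition}
\begin{proof}
The polynomial $(a_k-e_k)(j)=\pi_k^*(j)-\pi^*_{k+1}(j+1)$ vanishes at $j=0,\dots,p-2$. It therefore equals $\binom j{p-1}\delta$ for some vector $\delta$. Evaluation at $j=-1$ shows that, up to sign, $\delta$ is the $p$-th backward difference
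\[
\lambda^*_{k+1}-\pi^*_k(-1)=\int_{[0,h]^p}(\lambda^*)^{(p)}(t_{k+1}-s_1-\dots-s_p)\,ds .
\]
Hence $\|\delta\|\le M_ph^p$. The sequence $(\tau^j\binom j{p-1})_{j\ge0}$ is $\tau^{p-1}$ times a shift of the $p$-fold convolution of $(\tau^j)_{j\ge0}$. By Young's inequality, its Euclidean norm is at most $\tau^{p-1}(1-\tau)^{1-p}\epsilon^{-1/2}$.
\end{proof}

\subsection{Convergence of the algorithm}

{\bf Correction error.} Apply~\eqref{eq:pyth} with $\pi=\hat e_{k+1}$ and $v=\lambda_{k+1}-\hat\lambda_{k+1}$. By~\eqref{eq:contr}, $\|\hat e_{k+1}(0)+v\|\le\gamma\|\hat e_{k+1}(0)\|$. Since $\theta^p=\gamma^2$, we obtain from~\eqref{eq:tail} that
\[
\|e_{k+1}\|_\theta^2\le\|\hat e_{k+1}\|_\theta^2-\|\hat e_{k+1}(0)\|^2=\theta\,\|a_k\|_\theta^2 .
\]

{\bf Prediction error.} Proposition~\ref{pr:drift} now gives $\|a_{k+1}\|_\theta\le\tau\|a_k\|_\theta+D$. Therefore $\|a_k\|_\theta\le\tau^k\|a_0\|_\theta+D/(1-\tau)$.

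{\bf Global error.} By~\eqref{eq:tail} and the first and third bounds in~\eqref{eq:eval},
\[
\|\hat\lambda_{k+1}-\lambda^*_{k+1}\|\le\sqrt{p\epsilon}\,\tau^{1-p}\|a_k\|_\theta
\le\sqrt{p\epsilon}\,\tau^{k+1-p}\|a_0\|_\theta+\sqrt p\,M_p\Big(\frac h{1-\tau}\Big)^p .
\]
As $\tau=\gamma^{1/p}$, this is the first claim, with $R_0=\sqrt{p\epsilon}\,\|a_0\|_\theta/\gamma$. The bounds on $\lambda_k$ and $x_k$ follow from~\eqref{eq:contr} and~\eqref{eq:primal}. Finally, \eqref{eq:basic} follows from $\gamma=\tau^p$ and $\tau/(1-\tau)\le1/\log(1/\tau)$. \qed

\section{Proof of Theorem~\ref{th:acc}}\label{ap:acc}

We keep the notation of Appendix~\ref{ap:basic}. Now $p\epsilon=\nu/3$, so $\theta\ge\theta^p\ge2/3$. Since $B\pi=\nu\pi(0)+(1-\nu)(\pi(0)-\pi(1))$, the bounds~\eqref{eq:eval} give, for every $\pi\in\cP$,
\begin{equation}\label{eq:B}
\|B\pi\|^2\le\nu^3\Big(\frac1{\sqrt3}+\frac1{\sqrt{54}}\Big)^2\|\pi\|_\theta^2
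\le\frac23\,\nu^3\|\pi\|_\theta^2\le\nu^3\sum_{j\ge1}\theta^j\|\pi(j)\|^2 .
\end{equation}
Let $y$ and $r$ be the vectors of iteration $k$, and put
\[
u_k:=\lambda_k-\lambda^*_k,\qquad \tilde y:=y-\lambda^*_{k+1},\qquad F_k:=\frac2{\mu\nu}\,\tilde g(u_k;t_k).
\]
Because $p\ge2$, we have $B\pi^*_{k+1}=\lambda^*_{k+1}-(1-\nu)\lambda^*_k$. The definition of $y$ thus becomes
\begin{equation}\label{eq:y}
\tilde y=(1-\nu)u_k+B\hat e_{k+1}.
\end{equation}

{\bf Gradient step.} Write $\tilde g=\tilde g(\cdot;t_{k+1})$, so that $r=\nabla\tilde g(\tilde y)$ and $u_{k+1}=\tilde y-r/\ell$. Smoothness, convexity, and strong convexity give, in this order,
\[
\tilde g(u_{k+1})\le\tilde g(\tilde y)-\frac{\|r\|^2}{2\ell},\qquad
\tilde g(\tilde y)\le\tilde g(u_k)+r^\T(\tilde y-u_k),\qquad
\tilde g(\tilde y)\le r^\T\tilde y-\frac\mu2\|\tilde y\|^2 .
\]
We add these with weights $1$, $1-\nu$, and $\nu$, and multiply by $2/(\mu\nu)$. The term $\tilde g(u_k)$ is bounded by Assumption~\ref{as:3}, where
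\[
(1-\nu)e^{\Lambda h}\le(1-\nu)e^{2\nu/3}\le1-\nu/3\le\theta .
\]
Using~\eqref{eq:y} and $1/\ell=\nu^2/\mu$, we arrive at
\begin{equation}\label{eq:F}
F_{k+1}\le\theta F_k+\frac2{\mu\nu}\,r^\T B\hat e_{k+1}-\|\tilde y\|^2-\frac\nu{\mu^2}\|r\|^2 .
\end{equation}

{\bf Polynomial update.} Define on $\cP$ the quadratic function
\[
\Phi(\pi):=\|\pi(0)-y\|^2+\sum_{j\ge1}\theta^j\|\pi(j)-\hat\pi_{k+1}(j)\|^2+\frac2{\mu\nu}\,r^\T B(\pi-\hat\pi_{k+1}).
\]
Its quadratic part is $\|\pi\|_\theta^2$. Expanding $\pi-\hat\pi_{k+1}$ in the $\varphi_i$ shows that its minimizer is the polynomial $\pi_{k+1}$ of Algorithm~\ref{alg:2}. Hence $\Phi(\pi)=\min\Phi+\|\pi-\pi_{k+1}\|_\theta^2$. By~\eqref{eq:B},
\[
\min\Phi\ge\min_{X\ge0}\Big\{X^2-\frac{2\sqrt\nu}\mu\|r\|X\Big\}=-\frac\nu{\mu^2}\|r\|^2 .
\]
Taking $\pi=\pi^*_{k+1}$ and using~\eqref{eq:tail}, we get
\begin{equation}\label{eq:e}
\|e_{k+1}\|_\theta^2\le\|\tilde y\|^2+\theta\|a_k\|_\theta^2-\frac2{\mu\nu}\,r^\T B\hat e_{k+1}+\frac\nu{\mu^2}\|r\|^2 .
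\end{equation}

{\bf Global error.} Let $W_k:=(F_k+\|a_k\|_\theta^2)^{1/2}$. The sum of~\eqref{eq:F} and~\eqref{eq:e} is $F_{k+1}+\|e_{k+1}\|_\theta^2\le\theta W_k^2$. By Proposition~\ref{pr:drift}, $W_{k+1}\le\tau W_k+D$. Since $\nu/\epsilon=3p$ and $1-\tau\ge\epsilon/2=1/(6p\sqrt\kappa)$,
\[
\sqrt\nu\,W_k\le\sqrt\nu\,W_0\,\tau^k+\sqrt{3p}\,M_p\,(6p\sqrt\kappa\,h)^p .
\]
Strong convexity gives $\|u_k\|\le\sqrt{\nu F_k}\le\sqrt\nu\,W_k$, which is the dual bound. By~\eqref{eq:y}, \eqref{eq:B}, and~\eqref{eq:tail},
\[
\|\tilde y\|\le(1-\nu)\sqrt\nu\,W_k+\nu^{3/2}W_k=\sqrt\nu\,W_k .
\]
The primal bound follows from~\eqref{eq:primal}. Both bounds hold with $R_0=\sqrt\nu\,W_0/\tau$. \qed

\section{Proof of Theorem~\ref{th:opt}}\label{ap:opt}

\subsection{Upper bounds}

Suppose first that $1/\cosh(C\zeta)\le e^{-\eta/4}$. In the current-sample model this always holds, because $\cosh^4s\ge\cosh2s$. In the stored-sample model it holds if $\eta\ge5p$, because $1/\cosh(\eta/2)\le2e^{-\eta/2}$. Run Algorithm~\ref{alg:1} with ITEM and $\gamma=e^{-\eta/4}$. Since $1/(1-e^{-s})\le1+1/s$, Theorem~\ref{th:basic} bounds the error by
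\[
e^{-\eta/4}\sqrt p\,M_ph^p(1+4p/\eta)^p\le e^{-\eta/4}M_p[8h(1+p/\eta)]^p .
\]

There remains the stored-sample model with $\eta<5p$. Here we combine the long steps of~\cite{Madden} with extrapolation as in~\cite{KMT}. Let $J=\lceil5p/\eta\rceil$. We keep every $J$-th sample and spend $J$ periods, that is, $JC$ steps of ITEM, on it. As $\cosh(JC\zeta)\ge\frac12e^{5p/2}\ge4^p$, we can run Algorithm~\ref{alg:1} on the kept samples with period $Jh$ and $\gamma=4^{-p}$. The corrected multipliers have asymptotic error at most $\sqrt p\,3^{-p}M_p(Jh)^p\le2^{-p}M_p(Jh)^p$.

In each period, we output the present value of the polynomial that interpolates the last $p$ finished multipliers. The newest of them refers to a time $sJh$ in the past, with $0\le s\le2$. The absolute values of the Lagrange weights sum to at most
\[
\sum_{i<p}\frac{\prod_{l<p,\,l\ne i}(2+l)}{i!\,(p-1-i)!}\le(p+1)\sum_{i<p}\binom p{i+1}\le(p+1)2^p .
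\]
The interpolation remainder is at most $M_p(Jh)^p\prod_{l<p}(2+l)/p!=(p+1)M_p(Jh)^p$. The asymptotic error is thus at most
\[
2(p+1)M_p(Jh)^p\le M_p(4Jh)^p\le M_p[20h(1+p/\eta)]^p .
\]
Since $1\le e^{-\eta/4}e^{5p/4}$ and $20e^{5/4}<70$, the upper bound in~\eqref{eq:opt} follows.

\subsection{A hard trajectory}

For the lower bounds, we let the multiplier move in a hidden subspace of dimension $2p$ and show that one period of calls reduces a certain volume by a bounded factor. The volume count is analogous to data-rate arguments in control~\cite{TM}. The Chebyshev spectrum and the adaptive rotation used below go back to Nemirovsky~\cite{Nemirovsky}, and the tridiagonal operator is a block version of Nesterov's~\cite{Nesterov}.

From now on, let $J:=1+\lfloor p/(2\eta)\rfloor$, $N:=4pJ$, $T:=Nh$, and $R:=M_p(Jh/4)^p$. Identifying $\mathbb C^p$ with $\R^{2p}$, define on $[0,T]$
\[
\phi(t):=R\sin^p(\pi t/T)\,\psi(t),\qquad
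\psi(t):=p^{-1/2}\big(e^{\mathrm i(4l-2)\pi t/T}\big)_{l=1}^p .
\]
Each complex coordinate of $\phi$ is a combination of exponentials whose coefficients have total modulus $R/\sqrt p$. Their frequencies are at most $5p\pi/T<4/(Jh)$ in modulus. Hence $\|\phi^{(p)}\|\le M_p$. Moreover, $\phi$ and its first $p-1$ derivatives vanish at $0$ and $T$.

Consider the $2pJ$ indices $pJ\le k<3pJ$, for which $\sin^2(\pi t_k/T)\ge1/2$. Sums and differences of two phases of $\psi(t_k)$ have the form $2\pi k(l+l'-1)/(2pJ)$ and $2\pi k(l-l')/(2pJ)$, where $1\le l+l'-1<2pJ$. By the orthogonality of roots of unity, the real matrices $\psi(t_k)\psi(t_k)^\T$ have average $I/(2p)$ over these indices. For every $2p\times2p$ matrix $G\succeq0$, it follows that
\begin{equation}\label{eq:amgm}
\max_{1\le k\le N}\phi(t_k)^\T G\,\phi(t_k)\ge2^{-p}R^2\,\frac{\operatorname{tr}G}{2p}\ge2^{-p}R^2(\det G)^{1/(2p)} .
\end{equation}

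\subsection{A volume bound}

Let $\cE$ be a real Hilbert space, let $V:\R^{2p}\to\cE$ be a linear isometry, and let $H_1,\dots,H_N$ be self-adjoint operators on $\cE$. Put $v_k:=V\phi(t_k)$. For a finite-dimensional subspace $\cK$, let
\[
G(\cK):=V^\T P_{\cK^\perp}V .
\]
This matrix decreases as $\cK$ grows, and $\operatorname{dist}(v_k,\cK)^2=\phi(t_k)^\T G(\cK)\phi(t_k)$.

Start from $\cK=\{0\}$. A \emph{move of index $k$} selects some $y\in\cK$ and adjoins $H_k(y-v_k)$ to $\cK$. In the current-sample model, a sequence of moves is \emph{admissible} if its indices are nondecreasing and each occurs at most $C$ times. In the stored-sample model, every sequence of at most $NC$ moves is admissible.

\begin{proposition}\label{pr:vol}
In each model, one can choose $\cE$, $V$, and operators $I\preceq H_k\preceq\kappa I$ such that every admissible sequence ends with $\det G(\cK)\ge e^{-2(N+2p)\eta}$. In the stored-sample model, the $H_k$ can be taken equal.
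\end{proposition}
\begin{proof}
We use the following fact about symmetric matrices, for $0<c\le1$:
\begin{equation}\label{eq:rank}
G\succ0,\quad G'\succeq cG,\quad\operatorname{rank}(G-G')\le1
\quad\Longrightarrow\quad\det G'\ge c\det G .
\end{equation}
Indeed, all the eigenvalues of $G^{-1/2}G'G^{-1/2}$ are at least $c$, and at most one differs from $1$.

{\bf Current-sample model.} Let $s_0<\dots<s_C$ be the extremal points of the Chebyshev polynomial of degree $C$ on $[1,\kappa]$. Let $l_0,\dots,l_C$ be the Lagrange weights for evaluation at $0$. The weights alternate in sign, as do the values $\pm1$ of that polynomial at the $s_i$. So $\sum_i|l_i|$ is its modulus at $0$, which is $\cosh(2C\zeta)=e^\eta$. Put $\omega_i:=e^{-\eta}|l_i|$, so that $\sum_i\omega_i=1$. Every real polynomial $\chi$ of degree at most $C$ with $\chi(0)=1$ satisfies
\begin{equation}\label{eq:cheb}
1=\sum_il_i\chi(s_i)\le e^\eta\Big(\sum_i\omega_i\chi(s_i)^2\Big)^{1/2}.
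\end{equation}

Take $\cE=\R^{2p}\oplus\cE_1\oplus\dots\oplus\cE_N$ with $\dim\cE_k=C$, and let $V$ be the inclusion. Starting from $\cL_0=\{0\}$, we construct $H_k$ together with a subspace $\cL_k\subset\R^{2p}\oplus\cE_1\oplus\dots\oplus\cE_k$. It will contain $\cK$ after the moves of index at most $k$ of any admissible sequence.

Let $X:=P_{\cL_{k-1}^\perp}V$ and $u:=X\phi(t_k)$. If $u=0$, then $v_k\in\cL_{k-1}$, and we take $H_k=I$ and $\cL_k=\cL_{k-1}$. Otherwise, let $\bar u=u/\|u\|$ and $\mathcal N=\spn\{u\}\oplus\cE_k$, which is orthogonal to $\cL_{k-1}$. Choose an orthonormal basis of $\mathcal N$ in which $\bar u$ has coordinates $\sqrt{\omega_i}$. Let $H_k$ be $\operatorname{diag}(s_0,\dots,s_C)$ in this basis and the identity on $\mathcal N^\perp$. Set
\[
\mathcal R:=\spn\{H_ku,\dots,H_k^Cu\},\qquad \cL_k:=\cL_{k-1}\oplus\mathcal R .
\]
The operator $H_k$ is the identity on $\cL_{k-1}$, and $v_k-u\in\cL_{k-1}$. By induction on $c\le C$, after $c$ moves of index $k$ we have $\cK\subset\cL_{k-1}\oplus\spn\{H_ku,\dots,H_k^cu\}\subset\cL_k$.

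By~\eqref{eq:cheb}, $\operatorname{dist}(\bar u,\mathcal R)\ge e^{-\eta}$. The range of $X$ is orthogonal to $\cE_k$, so $P_{\mathcal R}V=P_{\mathcal R}X=P_{\mathcal R}\bar u\bar u^\T X$. Therefore
\[
G(\cL_k)=X^\T X-\|P_{\mathcal R}\bar u\|^2\,X^\T\bar u\bar u^\T X\succeq e^{-2\eta}X^\T X=e^{-2\eta}G(\cL_{k-1}).
\]
Since $G(\cL_0)=I$, \eqref{eq:rank} gives $\det G(\cK)\ge\det G(\cL_N)\ge e^{-2N\eta}$.

{\bf Stored-sample model.} Let $\cE$ be the space of square-summable sequences in $\R^{2p}$. Let $S$ be the right shift, and let $\cE_0=\ker S^\T$ be the first block. With $q:=e^{-2\zeta}$, define
\[
H_k=H:=\frac{\kappa-1}4\big((q+q^{-1})I-S-S^\T\big),\qquad Vu:=\sqrt{1-q^2}\,(u,qu,q^2u,\dots).
\]
Since $q+q^{-1}=2(\kappa+1)/(\kappa-1)$, we have $I\preceq H\preceq\kappa I$. Direct substitution shows that $S^\T V=qV$ and that $HV$ takes values in $\cE_0$.

Let $y_i$ be the point selected at move $i$. Put $\cY_i:=\spn\{y_1,\dots,y_i\}$ and $\cL_i:=\cE_0\oplus S\cY_i$. We claim that $\cK\subset\cL_i$ after $i$ moves. If this holds for $i-1$, then $\cY_i\subset\cL_{i-1}$, and so $S^\T y_i\in\cY_{i-1}$. Thus $y_i$, $S^\T y_i$, $Sy_i$, and $Hv_k$ all lie in $\cL_i$, which proves the claim.

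Next, $P_{\cL_i^\perp}=SP_{\cY_i^\perp}S^\T$, so $G(\cL_i)=q^2G(\cY_i)$. The inclusion $\cY_i\subset\cL_{i-1}$ then gives $G(\cY_i)\succeq q^2G(\cY_{i-1})$. The difference $G(\cY_{i-1})-G(\cY_i)$ has rank at most one, so $\det G(\cY_i)\ge q^{2i}$ by~\eqref{eq:rank}. After $i\le NC$ moves,
\[
\det G(\cK)\ge\det G(\cL_i)\ge q^{4p+2NC}\ge e^{-2(N+2p)\eta},
\]
because $q\ge q^C=e^{-\eta}$.
\end{proof}

We combine Proposition~\ref{pr:vol} with~\eqref{eq:amgm}. Since $(2J+1)\eta\le3\eta+p$, $J\ge(1+p/\eta)/3$, and $12\sqrt2\,e<50$, every admissible sequence ends with
\begin{equation}\label{eq:dist}
\max_{1\le k\le N}\operatorname{dist}(v_k,\cK)\ge2^{-p/2}R\,e^{-(2J+1)\eta}
\ge e^{-3\eta}M_p\Big[\frac h{50}\Big(1+\frac p\eta\Big)\Big]^p .
\end{equation}

\subsection{Arbitrary deterministic methods}

We use the problems with $A=I$ on $\R^d$, $b=0$, and
\begin{equation}\label{eq:hard}
f(x;t)=\tfrac12x^\T Q(t)^{-1}x-x^\T\lambda^*(t),\qquad I\preceq Q(t)\preceq\kappa I .
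\end{equation}
They satisfy Assumption~\ref{as:1} with $m=1/\kappa$ and $L=1$, and their optimal multiplier is $\lambda^*(t)$. Up to sign, a call at $\xi$ returns $Q(t)(\xi-\lambda^*(t))$.

Fix a method. Starting from $Q(0)=I$ and $\lambda^*(0)=0$, we build the problem in consecutive episodes. An episode consists of $N_0$ idle samples, during which $\lambda^*=0$, followed by $N$ active samples, numbered $1,\dots,N$. We take $N_0=0$ in the current-sample model. In the stored-sample model we take $N_0=\lceil\kappa/(\Lambda h)\rceil$, where $\Lambda>0$ is arbitrary. The dimension is $d=2p+(2C+1)(N_0+N)$.

{\bf Answering the calls.} During an episode we maintain a subspace $\cK\subset\cE$, a linear isometry $U:\cK\to\R^d$, and a subspace $\cZ\subset\R^d$ orthogonal to $U\cK$. Both subspaces start at $\{0\}$. Whenever the method names a point $\xi$, in a call or as an output, we enlarge $\cZ$ by at most one dimension so that
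\[
\xi=Uy+z,\qquad y\in\cK,\quad z\in\cZ .
\]
Calls are answered as follows.
\begin{itemize}
\item For active sample $k$, we make the move of index $k$ at $y$, extend $U$ to the new $\cK$ with range still orthogonal to $\cZ$, and answer $UH_k(y-v_k)+z$.
\item For the $i$-th idle sample, we answer $(1-i/N_0)\,Q_{\rm old}\,\xi+(i/N_0)(UHy+z)$, where $Q_{\rm old}$ is the value of $Q$ at the start of the episode. Since $v_N=0$, a move of index $N$ and the same extension of $U$ provide $UHy$. Before the active samples begin, $y=0$ and no move is needed.
\item For a sample that precedes the episode, we use the data already fixed.
\end{itemize}
The moves made in an episode form an admissible sequence.

{\bf Fixing the problem.} At the end of the episode, extend $U$ to $\mathcal W:=\cK+V\R^{2p}$, again with range orthogonal to $\cZ$. There is room for all these extensions, since $\dim\mathcal W\le NC+2p$ and $\dim\cZ\le(C+1)(N_0+N)$. Let $Q_k$ be $UP_{\mathcal W}H_kU^\T$ on $U\mathcal W$ and the identity on its orthogonal complement. Then $I\preceq Q_k\preceq\kappa I$. For a call that produced a move of index $k$, we have $H_k(y-v_k)\in\mathcal W$, and hence
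\[
Q_k(\xi-Uv_k)=UH_k(y-v_k)+z .
\]
During the last $T$ time units of the episode, let $\lambda^*$ follow the curve $U\phi$. Let $Q$ equal $Q_k$ at active sample $k$. Interpolate $Q$ linearly between active samples, and also between the start of the episode and the first active sample. All our answers are then the true answers for~\eqref{eq:hard}. Being deterministic, the method behaves on this problem exactly as it did against our answers.

The pieces of $\lambda^*$ join with $p-1$ continuous derivatives, so Assumption~\ref{as:2} holds. In the stored-sample model the $Q_k$ of an episode coincide, so $\|\dot Q\|\le\kappa/(N_0h)\le\Lambda$. As $\tilde g(u;t)=\frac12u^\T Q(t)u$ and $Q\succeq I$, Assumption~\ref{as:3} holds as well.

{\bf The error.} The output at active sample $k$ has the form $Uy+z$, with $y$ in the final $\cK$ and $z$ orthogonal to $U\mathcal W$. Its distance from the true multiplier $Uv_k$ is therefore at least $\operatorname{dist}(v_k,\cK)$. By~\eqref{eq:dist}, each of the infinitely many episodes contains a sample at which the error is at least the left-hand side of~\eqref{eq:opt}. This completes the proof. \qed

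\begin{remark}
The primal solution of~\eqref{eq:hard} is zero, but the lower bound transfers to primal errors. Impose $x_1=x_2$ on the cost
\[
\tfrac12\big(x_1-\tfrac12\lambda^*\big)^\T\big(Q-\tfrac12I\big)^{-1}\big(x_1-\tfrac12\lambda^*\big)-x_1^\T\lambda^*+\|x_2\|^2 .
\]
This two-node problem has condition number $2\kappa-1$ and solution $x_1=x_2=\lambda^*/2$. A call at $\xi$ returns $(\xi/2-Q(\xi-\lambda^*),\,\xi/2)$, which carries the same information as before. Half the lower bound in~\eqref{eq:opt} therefore applies to its primal error.
\end{remark}

\end{document}
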